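# Directional testing for high-dimensional linear exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directional tests are exact in high dimension for several hypotheses on normal distributions, because the saddlepoint approximation behind them is exact. We determine what happens when it is not. Consider $n$ independent observations, discrete or continuous, from a linear exponential family with $p=n^\beta$ parameters, and a linear hypothesis with $d=n^\gamma$ constraints. Under design conditions that hold for sub-Gaussian covariates and for balanced stratified models, the directional $p$-value is asymptotically uniform if $\beta<\max(3/4,\,2/3+\gamma/6)$. Everywhere beyond this boundary it can tend to zero under the null hypothesis. Even inside the boundary, its local power can fall to the nominal level when $p^2/(nd)\to\infty$. We then remove both defects, by moving the origin of the line of integration and adding finitely many terms to the saddlepoint approximation. For every $\beta<1$ and every $d$, the resulting test has asymptotically correct size and optimal average power.

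## 1. Introduction

A directional test measures the departure from a vector hypothesis conditionally on the direction in which the data depart from it. The idea is due to Fraser and Massam [10] and Skovgaard [26]. Davison, Fraser, Reid and Sartori [7] reduced the computation to two scalar integrals of a saddlepoint density, and observed remarkable accuracy in models with many parameters.

Huang, Di Caterina and Sartori [11] explained this accuracy for six hypotheses on the multivariate normal distribution. There the saddlepoint approximation is exact, and so is the test; see [8, 12] for further exact cases. They left two questions open. The first concerns models in which the approximation is not exact, including all discrete ones. For these they suggested that $p$ must grow like a power of $n$ smaller than one, without identifying the power. The second concerns the power of the test, which had been called into question by Jensen [15].

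Existing bounds on the saddlepoint density do not reach far into this problem. Tang and Reid [29] obtained a relative error $O(p^4/n)$ in general, and listed conditional approximations with an interest parameter of growing dimension as open. Katsevich [16] improved the error to $O(p^2/n)$. For real Laplace integrals, Katsevich and Katsevich [17] justified logarithmic expansions almost up to $p=o(n)$. None of these results gives the distribution of a directional $p$-value when $p^2\gg n$, or covers discrete data with a general design.

More is known about other procedures. For a simple hypothesis, Portnoy [22] treated the likelihood ratio statistic when $p=o(n^{2/3})$. For a scalar interest parameter, Tang and Reid [28] studied the modified likelihood root when $p=o(n^{1/2})$, and Lin, Su, Mou, Ding and Wainwright [19] reached $n^{2/3}$ with the jackknife. In stratified models, Sartori [24] found the condition $p=o(n^{3/4})$ for modified profile likelihood; see also [3]. Corrections of higher order for incidental parameters appear in [4]. Sur, Chen and Candès [27] allowed $p$ proportional to $n$, with Gaussian covariates and a fixed number of constraints.

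We answer both questions for linear exponential families with independent observations of bounded dimension, allowing any number $d\le p$ of constraints. Theorems 1 and 2 give the exact range of exponents in which the directional test is valid. Theorem 3 gives its local power, which is governed by the bias of the profile score. Theorem 4 shows that a recentred test of sufficiently high order is valid and optimal whenever $p\le n^{1-\zeta}$, for any $\zeta>0$.

The proofs do not approximate a high-dimensional density. They expand the slope of the log-integrand in terms indexed by graphs. Each cycle of a graph gains a factor $p/n$, and the terms with few cycles cancel by an integration by parts carried out in fixed dimension.

## 2. Background

### 2.1 Notation

Let $y_1,\dots,y_n\in\mathbb R^k$ be independent, with $k$ fixed. Each $y_i$ follows a natural exponential family with canonical parameter $o_i+X_i\varphi$, where $o_i$ and $X_i$ are known. We write $\varphi=(\psi,\lambda)\in\mathbb R^d\times\mathbb R^{p-d}$ and test $H_\psi:\psi=\psi_0$. This covers all linear hypotheses in logistic, Poisson and multinomial logit regression, among other models. Everything except $k$ may depend on $n$. Unlike in [11], $p$ is the number of parameters. We put $\kappa=p/n$.

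Let the true value $\varphi_0$ satisfy $H_\psi$, and let $\Sigma_i=\operatorname{cov}(y_i)$ be positive definite. Stack the vectors $\varepsilon_i=\Sigma_i^{-1/2}(y_i-Ey_i)$ into $\varepsilon\in\mathbb R^{nk}$. Stack the matrices $\Sigma_i^{1/2}X_i$ into $\tilde X$, assumed of rank $p$. Let $M$ be the column space of $\tilde X$, and $M_0$ the span of the columns belonging to $\lambda$. Denote the orthogonal projections on them by $P$ and $P_0$, and put $Q=P-P_0$.

In the parameter $\theta=\tilde X(\varphi-\varphi_0)\in M$, the log-likelihood is
$$\langle\theta,\varepsilon\rangle-K(\theta),\qquad K(\theta)=\log E\,e^{\langle\theta,\varepsilon\rangle},$$
and $H_\psi$ states that $\theta\in M_0$. The vector $Z=Q\varepsilon$ is the standardized efficient score at the true parameter. Put $H(\theta)=\tilde X\{\tilde X^TK''(\theta)\tilde X\}^{-1}\tilde X^T$, and define $H_0(\theta)$ in the same way from the columns belonging to $\lambda$.

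We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ for the Euclidean, operator, Frobenius and maximum norms. The standard normal and $\chi^2_d$ distribution functions are $\Phi$ and $F_d$, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

### 2.2 Directional tests in linear exponential families

Let $s=(s_1,s_2)$ be the sufficient statistic, with observed value $s^0$. Consider the plane on which $s_2=s_2^0$. On it the constrained estimate $\hat\varphi_\psi$ is constant, and the saddlepoint approximation is proportional to
$$h_R(s)=\exp\big[\ell(\hat\varphi_\psi;s)-\ell\{\hat\varphi(s);s\}-A_R\{\hat\varphi(s)\}\big]\tag{2.1}$$
with $R=1$. Here $A_1=\frac12\log\det J_{\varphi\varphi}$, and $J$ is the information matrix. Given an origin $s_c$ on the plane, put $s(t)=s_c+t(s^0-s_c)$ and form
$$\frac{\int_1^{\bar t}t^{d-1}h_R\{s(t)\}\,dt}{\int_0^{\bar t}t^{d-1}h_R\{s(t)\}\,dt},\qquad \bar t=\min(t_{\sup},\log n).\tag{2.2}$$
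The value $t_{\sup}$ is the supremum of the $t$ for which $\hat\varphi\{s(t)\}$ exists. If a required estimate does not exist, (2.2) may be defined arbitrarily.

The usual origin is $s_\psi$, the expectation of $s$ under $\hat\varphi_\psi$. With this origin we denote (2.2) by $p_R$. Thus $p_1$ is the $p$-value of [7, 11], apart from the cap $\log n$ on the upper limit. Some cap is needed for discrete data: if two fitted binomial proportions reach zero at the same $t$, the integrals up to $t_{\sup}$ diverge. The range of integration is also narrowed in the computations of [11].

### 2.3 Higher-order terms and recentring

A *diagram* is a connected multigraph with $m\ge0$ *legs*, which are edges with one free end. Self-loops are allowed, and every vertex has degree at least three, counting legs. We also admit the *trivial* diagram, a single edge with two free ends. The *rank* $r$ is the number of independent cycles, so that
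$$\textstyle\sum_v(\deg v-2)=2r+m-2.\tag{2.3}$$
Hence there are finitely many diagrams with given $r$ and $m$. A diagram with one leg is a *tadpole*.

To evaluate a diagram, place the cumulant tensor $K^{(j)}(0)$ at each vertex of degree $j$. Place one of $P,P_0,Q$ on each edge and leg, and contract. The result is a tensor of order $m$, denoted by the same symbol as the diagram. Its value *at $\theta$* uses $K^{(j)}(\theta)$, $H(\theta)$ and $H_0(\theta)$ in place of $K^{(j)}(0)$, $P$ and $P_0$.

For $r\ge2$, let
$$E_r(\theta)=\sum_\Gamma\frac{(-1)^{\#\text{edges}}}{|\operatorname{Aut}\Gamma|}\,\Gamma(\theta),$$
summed over the diagrams of rank $r$ without legs, with $H(\theta)$ on all edges. These are the coefficients of the classical logarithmic saddlepoint expansion [20, 25]. In the usual notation, $E_2=\rho_4/8-\rho_{13}^2/8-\rho_{23}^2/12$. Define $E_r^0$ in the same way with $H_0(\theta)$ on all edges, and put
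$$A_R=\tfrac12\log\det J_{\varphi\varphi}-\sum_{r=2}^RE_r,\qquad A_R^0=\tfrac12\log\det J_{\lambda\lambda}-\sum_{r=2}^RE_r^0 .$$
These functions do not depend on the standardization, so they can be computed without knowing $\varphi_0$.

The *recentred* $p$-value $p_R^*$ is (2.2) with origin
$$s_c=s_\psi-\Big(\frac{d}{d\psi}A_R^0(\psi,\hat\lambda_\psi)\Big|_{\psi=\psi_0},\ 0\Big).$$
This point approximates the conditional mean of $s$ given $s_2$. For $R=1$, the shift is the derivative of the familiar adjustment to the profile likelihood [6, 21].

### 2.4 Regularity conditions

Let $L=L_n\ge1$ satisfy $L=n^{o(1)}$. We use the following conditions.

* **(A1)** $E\exp(|\varepsilon_i|/L)\le2$ for all $i$.
* **(A2)** Every diagonal entry of $P$ is at most $L\kappa$.
* **(A3$_R$)** Every tadpole $\tau$ of rank $r\le R$ satisfies $\|\tau\|_\infty\le L\kappa^r$.

For the ordinary test only (A3$_1$) is needed. When $k=1$, it asks that the four vectors $G\{(E\varepsilon_i^3)G'_{ii}\}_i$, with $G,G'\in\{P,P_0\}$, have entries at most $L\kappa$ in absolute value. With $G=G'=P$, this vector is $-2$ times the first-order bias of the standardized fitted linear predictors [5]. So the condition says that the bias does not concentrate on a few observations.

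**Proposition 1.** *Fix $R$. The following statements hold for a suitable $L=n^{o(1)}$.*

*(a) If (A1) and (A2) hold, and the absolute row sums of $P$ and $P_0$ are $n^{o(1)}$, then (A3$_R$) holds.*

*(b) Consider logistic or Poisson regression without offsets. Let the covariate vectors $x_i$ be independent and identically distributed, with $Ex_ix_i^T=I$ and bounded sub-Gaussian norm. Suppose that $|\varphi_0|$ is bounded and $p\le n^{1-\zeta}$ for some $\zeta>0$. Then (A1), (A2) and (A3$_R$) hold with probability tending to one.*

Part (a) covers balanced stratified designs. Part (b) allows an intercept and, after a linear reparameterization, any covariance matrix. The theorems below then apply conditionally on the covariates. The proof is in Appendix A.5.

## 3. Directional tests for hypotheses of growing dimension

### 3.1 Null distribution

Put
$$\Delta_R=\frac{p^{R+2}}{n^{R+1}\,(d+p^2/n)^{1/2}} .$$

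**Theorem 1.** *Fix $R\ge1$ and $\zeta>0$. Assume (A1), (A2), (A3$_R$) and $\Delta_R\le n^{-\zeta}$. Then, under $H_\psi$, $p_R$ converges in distribution to the uniform distribution on $(0,1)$.*

The proof is in Appendix A.1. No smoothness of the response distribution is required. With $p=n^\beta$ and $d=n^\gamma$, the ordinary directional test is therefore valid if
$$\beta<\max\Big(\frac34,\ \frac23+\frac\gamma6\Big).\tag{3.1}$$
The threshold is $n^{3/4}$ for $d\le n^{1/2}$, as in the stratified scalar case [24]. It rises to $n^{4/5}$ when $d$ is comparable with $p$. The next result shows that this region cannot be enlarged.

**Theorem 2.** *Let $0\le\gamma\le\beta<1$ and $\beta>\max(3/4,\,2/3+\gamma/6)$. There is a sequence of logistic regression models with $p=n^{\beta+o(1)}$ and $d=n^{\gamma+o(1)}$, satisfying (A1), (A2) and every (A3$_R$), in which $p_1\to0$ in probability under $H_\psi$.*

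The models are constructed in Appendix A.2.

### 3.2 Power

For $c>0$, draw $\theta$ from $N(0,\nu^2Q)$ with $\nu^2=c(2/d)^{1/2}$. Condition on $\|\theta\|_\infty\le\kappa^{1/5}$, an event whose probability tends to one. These alternatives are isotropic in the metric of the profile information, and lie at the distance where detection becomes possible. The *average power* of a test is its rejection probability averaged over $\theta$.

Let $b_1=-\frac12QK'''(0)[P_0]$, where two indices of $K'''(0)$ are contracted with $P_0$. This is the first-order bias of the standardized profile score. Under our conditions, $|b_1|^2\le n^{o(1)}p^2/n$.

**Theorem 3.** *Assume the conditions of Theorem 1 with $R=1$, and let $d\to\infty$. The test that rejects when $p_1\le\alpha$ has average power*
$$1-\Phi\Big\{z_\alpha-c\Big(1+\frac{|b_1|^2}{2d}\Big)^{-1/2}\Big\}+o(1).$$
*The largest average power among tests of asymptotic level $\alpha$ at $\varphi_0$ is $1-\Phi(z_\alpha-c)+o(1)$.*

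The proof is in Appendix A.3. The directional test is thus efficient exactly when $|b_1|^2=o(d)$. In the logistic models of Appendix A.2, $|b_1|^2$ has exact order $p^2/n$. So if (3.1) holds there and $p^2/(nd)\to\infty$, the size is correct but the average power tends to $\alpha$ for every $c$. The reason is that the direction from $s_\psi$ to the data is then set by the bias, and the test looks only along $b_1$.

### 3.3 The recentred test

Put
$$\Delta_R^*=n\kappa^{2R+2}d^{-1/2}+p^{1/2}\kappa^{R+1}.$$

**Theorem 4.** *Fix $R\ge1$ and $\zeta>0$. Assume (A1), (A2), (A3$_R$) and $\Delta_R^*\le n^{-\zeta}$. Then, under $H_\psi$,*
$$p_R^*=1-F_d(|Z|^2)+o_P(1),$$
*and $p_R^*$ is asymptotically uniform. For every $c$ and $\alpha$, the test that rejects when $p_R^*\le\alpha$ asymptotically maximizes the average power among all tests of asymptotic level $\alpha$ at $\varphi_0$.*

The proof is in Appendix A.4. The competing tests may use the true value of $\lambda$.

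For $R=1$, the condition is $\beta<\min(3/4+\gamma/8,\,4/5)$, which includes (3.1). More importantly, it holds **for all $1\le d\le p\le n^{\beta}$, with any $\beta<1$**, as soon as $2R+2>1/(1-\beta)$. By Proposition 1(b), this gives a valid and optimal test of every linear hypothesis in logistic and Poisson regression with $n^\beta$ sub-Gaussian covariates. No sparsity is assumed, and the covariate distribution need not be known.

## 4. Analytical aspects

Throughout this section we assume (A1), (A2) and (A3$_{R'}$) for some $R'\ge R$, together with
$$\kappa+\omega\le\delta^3,\qquad\text{where }\ \omega=p^{1/2}\kappa^{R'+1},\quad\delta=n^{-\zeta/3}.$$
Under the hypotheses of Theorems 1, 3 and 4, this holds with $R'=R$ after decreasing $\zeta$.

We write $x\lesssim y$ if $x\le CL^Cy$ with $C$ independent of $n$. The abbreviation *whp* means with probability tending to one. A tensor is *local* if its entries vanish unless all indices belong to the same observation.

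By (A1) and Cauchy's estimates, $K^{(j)}(\theta)$ is local with entries $\lesssim1$ when $j\ge1$ and $\|\theta\|_\infty\le1/(4L)$. In particular, $\|K''(\theta)-I\|\lesssim\|\theta\|_\infty$ there. The five lemmas below are proved in Appendices A.6–A.10.

### 4.1 Bounds for diagrams

A *sub-tadpole* is a part of a diagram that carries none of its legs and is attached to the rest by a single edge. That edge serves as its leg. Splitting the legs of a diagram into two nonempty groups turns it into a matrix.

The first lemma refines the graph bounds of Bai and Silverstein [1] and Mingo and Speicher [23] by a factor $\kappa$ for each cycle. It uses only (A2).

**Lemma 1.** *Let $\Gamma$ have $m\ge2$ legs and rank $r$. Let its vertices carry any local tensors with entries $\lesssim1$, and its edges and legs any matrices $G=PGP$ with $\|G\|\lesssim1$. Let $\tau_1,\dots,\tau_j$ be its maximal sub-tadpoles, and $r_0=r-\sum_l r(\tau_l)$. Then, for every split,*
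$$\|\Gamma\|\lesssim\kappa^{r_0+(m-2)/2}\prod_l\|\tau_l\|_\infty,\qquad \|\Gamma\|_\infty\lesssim\kappa^{r_0+m-1}\prod_l\|\tau_l\|_\infty .\tag{4.1}$$
*Moreover, suppose that every proper sub-tadpole $\tau'$ of a tadpole $\tau$ of rank $r$ satisfies $\|\tau'\|_\infty\lesssim\kappa^{r(\tau')}$. Then*
$$\tau=Gw\quad\text{with}\quad\|w\|_\infty\lesssim\kappa^r,\tag{4.2}$$
*where $G$ is the matrix on its leg.*

**Lemma 2.** *For a diagram of rank $r$, put $\bar r=\min(r,R'+1)$.*

*(a) A tadpole satisfies $|\tau|\lesssim n^{1/2}\kappa^{\bar r}$ and $\|\tau\|_\infty\lesssim\delta^3$.*

*(b) If $m\ge2$, then $\|\Gamma\|_\infty\lesssim\kappa^{m/2}$. If also $\Gamma$ is nontrivial, then $\|\Gamma\|\lesssim\delta$ for every split.*

*(c) If $m=2$, then $\|\Gamma\|_F\lesssim p^{1/2}\kappa^{\bar r}$.*

Take a diagram, leave one leg free, and contract all other legs, if any, with $\varepsilon$. A linear combination of a bounded number of such vectors, with bounded coefficients, is a *diagram polynomial*. It is *nontrivial* if the trivial diagram does not occur in it.

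**Lemma 3.** *Let $U$ and $U'$ be diagram polynomials.*

*(a) Joint cumulants of order $m\ge1$ of diagram polynomials are linear combinations of diagrams with $m$ legs.*

*(b) $\|U\|_\infty\le\delta^{4/3}$ whp.*

*(c) If $U$ or $U'$ is nontrivial, then $\|\operatorname{cov}(U,U')\|\lesssim\delta$ and $\operatorname{var}\langle U-EU,\,Q(U'-EU')\rangle\lesssim d\delta$.*

The *rank-$r$ part* of a mean or covariance is the sum of its terms of rank $r$ in (a).

### 4.2 Expansion of the integrand

The constrained estimate $\hat\theta_0\in M_0$ solves $P_0K'(\hat\theta_0)=P_0\varepsilon$. In standardized coordinates, the vector $s^0-s_c$ becomes
$$V=Q\{\varepsilon-K'(\hat\theta_0)\}\quad\text{for }p_R,$$
$$V=Q\{\varepsilon-K'(\hat\theta_0)\}+Q\big[\{I-(K''-I)H_0\}\nabla A_R^0\big](\hat\theta_0)\quad\text{for }p_R^*.$$
The second formula holds because the constrained estimate has derivative $u-H_0K''u$ in a direction $u$ in the range of $Q$, and $QH_0=0$. In both cases $V=QV$, and $V-Z$ is a function of $P_0\varepsilon$.

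The estimate $\hat\theta(t)\in M$ along the line solves $PK'\{\hat\theta(t)\}=P\varepsilon-(1-t)V$. Put
$$\tilde\theta(t)=\hat\theta(t)+(H\nabla A_R)\{\hat\theta(t)\}.$$
Differentiating a diagram at $\theta$ either adds a leg to a vertex or inserts a vertex of degree three into an edge. Hence $H\nabla A_R$ is a combination of tadpoles at $\theta$, of ranks $1,\dots,R$.

Let $g(t)$ be the logarithm of the integrand in (2.2). Since $\hat\theta'(t)=HV$ and $\langle\hat\theta_0,V\rangle=0$,
$$g'(t)=\frac{d-1}{t}-D(t),\qquad D(t)=\langle\tilde\theta(t),V\rangle .\tag{4.3}$$

**Lemma 4.** *Whp $t_{\sup}>\log n$, and $V$ and $\tilde\theta(1)$ lie within distance $n^{-2}$ of diagram polynomials. These polynomials agree with the Taylor series in $\varepsilon$ up to any prescribed degree. They differ from $Z$ and $P\varepsilon$, respectively, by nontrivial polynomials, and the first takes values in the range of $Q$. Moreover, uniformly in $0\le t\le\log n$,*
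$$D'(t)=|V|^2\{1+o_P(1)\}.\tag{4.4}$$

From now on, moments of $V$ and $\tilde\theta=\tilde\theta(1)$ refer to these polynomials. The next lemma is the source of the accuracy of the test.

**Lemma 5.** *(a) The rank-$r$ part of $E\tilde\theta$ vanishes for $r\le R$, and equals $P\nabla E_{R+1}(0)$ for $r=R+1$.*

*(b) The rank-$r$ part of $\operatorname{cov}(\tilde\theta,V)$ has trace $d$ for $r=0$, and trace zero for $1\le r\le R$.*

*(c) For $p_R^*$, the rank-$r$ part of $EV$ vanishes for $r\le R$.*

Put $a=QE\tilde\theta$, $b=EV$ and $\rho^2=d+|b|^2$. Lemmas 2 and 5 give
$$|a|\lesssim n^{1/2}\kappa^{R+1},\qquad |b|\lesssim n^{1/2}\kappa\ \ \text{for }p_R,\qquad |b|\lesssim n^{1/2}\kappa^{R+1}\ \ \text{for }p_R^*.\tag{4.5}$$
For $p_R$, the rank-one part of $b$ comes from the quadratic term $-\frac12QK'''(0)[P_0\varepsilon,P_0\varepsilon]$ and equals $b_1$. Hence $|b-b_1|\lesssim n^{1/2}\kappa^2$.

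Write $Q\tilde\theta=Z+a+U$ and $V=Z+b+U'$, where $U$ and $U'$ are centred nontrivial polynomials. By Lemma 3(c), $E|U'|^2\lesssim d\delta$. Also $\operatorname{var}|Z|^2\le2d+o(d)$, by (A1) and (A2). Therefore
$$|V-Z-b|=o_P(d^{1/2}),\qquad\text{and}\qquad |V|^2=\rho^2\{1+o_P(1)\}\ \text{ if }\rho\to\infty.\tag{4.6}$$

Now expand $\langle Q\tilde\theta,V\rangle$. The term $\langle U,b\rangle$ has variance $\lesssim\delta|b|^2$, and $\langle a,Z+U'\rangle=O_P(|a|)$. The sum $\langle Z,U'\rangle+\langle U,Z\rangle+\langle U,U'\rangle$ has variance $\lesssim d\delta$ and mean $e_n=\operatorname{tr}\operatorname{cov}(\tilde\theta,V)-d$. By Lemma 5(b), $e_n$ is a combination of terms $\operatorname{tr}(Q\Gamma)$ with $r(\Gamma)>R$. Each is at most $d^{1/2}\|\Gamma\|_F$ in absolute value. Lemma 2(c) thus yields the basic expansion
$$D(1)=|Z|^2+\langle b,Z\rangle+\langle a,b\rangle+e_n+O_P(|a|)+o_P(\rho),\qquad |e_n|\lesssim(dp)^{1/2}\kappa^{R+1}.\tag{4.7}$$

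## 5. Discussion

The accuracy of directional tests in high dimension does not depend on exactness of the saddlepoint density. The leading term $E_2$ in the logarithmic error of that density can have order $p^2/n$, which diverges in much of the region (3.1). What matters is its slope along one line, represented by $\langle a,b\rangle$ in (4.7).

Correct size and good power require different conditions. The determinant in (2.1) protects the size against the bias of the profile score, but the bias still determines the direction being tested. Recentring with $R=1$ restores the power using only the usual adjustment to the profile likelihood.

The results are asymptotic, and we have not examined finite samples. For fixed $R$, each correction can be evaluated in polynomial time, but the number of diagrams grows quickly with $R$. Sharpness is proved only for the ordinary test and up to factors $n^{o(1)}$. Hypotheses that are nonlinear in $\varphi$, observations of growing dimension, and $p$ proportional to $n$ are not covered.

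## Appendix

### A.1 Proof of Theorem 1

*Step 1: normal approximation.* Let $u$ be a unit vector in the range of $Q$. We claim that the pair $\{d^{-1/2}(|Z|^2-d),\langle u,Z\rangle\}$ has the same subsequential limit laws as when $\varepsilon$ is standard normal. We use Lindeberg's replacement method.

Let $Q_{ij}$ denote the $k\times k$ blocks of $Q$. The diagonal part $d^{-1/2}\sum_i(\varepsilon_i^TQ_{ii}\varepsilon_i-\operatorname{tr}Q_{ii})$ has variance $\lesssim\kappa$ and may be dropped. Any fixed linear combination of the remaining pair is affine in each $\varepsilon_i$. Its gradient in $\varepsilon_i$ is affine in the other observations, and has third absolute moment $\lesssim I_i^{3/2}$, where
$$I_i=d^{-1}\operatorname{tr}Q_{ii}+|u_i|^2\lesssim\kappa,\qquad\textstyle\sum_iI_i=2.$$
Replacing the $\varepsilon_i$ by normal vectors one at a time therefore changes the characteristic function by $\lesssim\sum_iI_i^{3/2}\lesssim\kappa^{1/2}$. This proves the claim.

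*Step 2: error terms.* The function $x/(d+x^2)^{1/2}$ is increasing, so (4.5) gives
$$|a||b|/\rho\lesssim n\kappa^{R+2}/(d+n\kappa^2)^{1/2}=\Delta_R .$$
If $n\kappa^2\ge1$, then $d+n\kappa^2\le2dn\kappa^2$, whence $|a|/d^{1/2}\lesssim\Delta_R$. Otherwise $|a|\lesssim\kappa^R$. Finally, $|e_n|/\rho\lesssim p^{1/2}\kappa^{R+1}\lesssim\Delta_R$, because $d+p^2/n\le(1+k)p$. Thus (4.7) becomes
$$D(1)=|Z|^2+\langle b,Z\rangle+o_P(\rho).\tag{A.1}$$
The remaining steps use only (A.1), (4.4) and (4.6). By passing to subsequences, it suffices to treat two cases.

*Step 3: $\rho\to\infty$.* Put $\sigma^2=2d+|b|^2$ and
$$Y=(|Z|^2-d+\langle b,Z\rangle)/\sigma .$$
For normal $\varepsilon$, rotating $b$ onto a coordinate axis shows that $Y\to N(0,1)$. By Step 1 the same holds in general.

By (4.3) and (A.1), $g'(1)=-\sigma Y+o_P(\sigma)$. By (4.4) and (4.6), whp $g''\le-\sigma^2/4$ on $(0,\bar t]$, and
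$$g''(1+x/\sigma)=-\sigma^2\{1+o_P(1)\}\quad\text{uniformly for bounded }x.\tag{A.2}$$
Hence $g(1+x/\sigma)-g(1)=-Yx-x^2/2+o_P(1)$ locally uniformly, with a Gaussian bound on the tails of the integrand. The range of $x$ expands to the whole line. Therefore
$$p_R=1-\Phi(Y)+o_P(1),\tag{A.3}$$
which is asymptotically uniform.

*Step 4: $d$ is constant and $b$ converges.* Identify the range of $Q$ with $\mathbb R^d$. By Step 1, $Z\to N_d(0,I)$, and $V=Z+b+o_P(1)$. From (A.1) and (4.4),
$$D(t)=\langle tV-b,V\rangle+(1+t)\,o_P(1)$$
uniformly in $t$. Since $|V|$ is bounded away from zero in probability, dominated convergence gives
$$p_R=\frac{\int_1^\infty t^{d-1}e^{-|tV-b|^2/2}\,dt}{\int_0^\infty t^{d-1}e^{-|tV-b|^2/2}\,dt}+o_P(1).\tag{A.4}$$
The ratio is continuous in $(V,b)$ for $V\ne0$. When $V\sim N_d(b,I)$, it is the conditional survival function of $|V|$ given $V/|V|$, evaluated at $|V|$. It is therefore exactly uniform. ∎

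### A.2 Proof of Theorem 2

Take $d$ independent blocks, each consisting of $q$ strata of $m$ binary observations. Every stratum has its own intercept $\lambda$, and every block has its own parameter $\psi$. Each stratum is divided into four equal groups, with logits
$$\lambda+\psi,\qquad\lambda-\psi,\qquad\lambda+1,\qquad\lambda-1 .$$
We test that all $d$ parameters $\psi$ equal $1$. The true intercepts are zero.

Thus $n=dqm$ and $p=d(q+1)$. For $N\to\infty$, choose $d=\lceil N^\gamma\rceil$, $q=\lceil N^{\beta-\gamma}\log N\rceil$ and $m=4\lceil N^{1-\beta}\rceil$. Then $p$ and $d$ have the required orders, $q\to\infty$, $\kappa\sim1/m$ and $\Delta_1\to\infty$.

All observations have the same variance, and the $\psi$-columns are orthogonal to $M_0$. The leverages are at most $3/m$, and the absolute row sums of $P$ and $P_0$ are at most $2$. By the proof of Proposition 1(a), the conditions hold with bounded $L$ for each $R'$. Choose $R'\ge2$ so large that Section 4 applies. The symbol $\lesssim$ then hides only constants.

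Let $B(x)=\log(1+e^x)$. The cumulant function per observation in a stratum is
$$\bar B(\lambda,\psi)=\tfrac14\{B(\lambda+\psi)+B(\lambda-\psi)+B(\lambda+1)+B(\lambda-1)\},$$
and $\bar B-\lambda/2$ is even in $\lambda$. Put $u=B''(\psi)$ and $u_0=B''(1)<1/4$, and use primes on $u$, $v$, $j$ and $\Omega$ for derivatives in $\psi$. At $\lambda=0$,
$$v=\bar B_{\lambda\lambda}=\frac{u+u_0}2,\qquad j=\bar B_{\psi\psi}=\frac u2,\qquad w=\bar B_{\lambda\lambda\lambda\lambda}=\frac{u(1-6u)+u_0(1-6u_0)}2 .$$
Also $\bar B_{\lambda\lambda\psi}=v'=u'/2$ and $u'^2=u^2(1-4u)$. For one block with zero intercepts,
$$\rho_4=\frac{qw}{mv^2}+O(m^{-1}),\qquad\rho_{13}^2=\frac{(qv'/v+j'/j)^2}{qmj},\qquad\rho_{23}^2=O(m^{-1}),$$
and the remainders have $\psi$-derivatives of order $m^{-1}$. The block therefore contributes $q\,\Omega(\psi)/(8m)+O(m^{-1})$ to $E_2$, where
$$\Omega=\frac{w-v'^2/j}{v^2}=\frac{2\{u_0(1-6u_0)-2u^2\}}{(u+u_0)^2}.$$
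At $\psi=1$ we have $d\Omega/du=-(1-4u_0)/(2u_0^2)<0$ and $u'\ne0$. Hence $\Omega'v'<0$.

The normalized $\psi$-columns form an orthonormal basis of the range of $Q$. In this basis, the coordinates of $Q\nabla E_2(0)$ and of $b_1$ are, respectively,
$$\frac{q\,\Omega'\{1+o(1)\}}{8m\,(qmj)^{1/2}}\qquad\text{and}\qquad-\frac{qv'}{2v\,(qmj)^{1/2}} .$$
Lemmas 2(a) and 5(a) give $|a-Q\nabla E_2(0)|=O(n^{1/2}\kappa^3)$, and we know that $|b-b_1|=O(n^{1/2}\kappa^2)$. So $|b|^2\sim|b_1|^2\asymp n\kappa^2$, and
$$\langle a,b\rangle\sim-\frac{\Omega'v'}{16vj}\,\frac{dq}{m^2},$$
which is positive and of exact order $n\kappa^3$.

In (4.7), $e_n=O(n\kappa^3q^{-1/2})$ and $|a|=O(n^{1/2}\kappa^2)$ are both $o(n\kappa^3)$. Furthermore, $|Z|^2-d+\langle b,Z\rangle=O_P(\sigma)$ and $n\kappa^3/\sigma\asymp\Delta_1\to\infty$. Thus $g'(1)/\sigma\to-\infty$ in probability.

By concavity, the numerator of (2.2) is at most $e^{g(1)}/|g'(1)|$. Relation (A.2) does not depend on (A.1), and shows that whp $g$ decreases on $[1-1/\sigma,1]$. So the denominator is at least $e^{g(1)}/\sigma$, and $p_1\to0$. ∎

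### A.3 Proof of Theorem 3

We first approximate the likelihood ratio $\mathcal L_n$ of the mixture of alternatives to the null distribution, for arbitrary $d$. The use of such mixtures is classical [13]. Put $w=\nu^2/(1+\nu^2)$ and
$$\Lambda_n=(1+\nu^2)^{-d/2}\exp(w|Z|^2/2).$$
Let $\mathcal A$ be the event $\|\theta\|_\infty\le\kappa^{1/5}$, and $\pi_n$ its probability under $N(0,\nu^2Q)$. Completing the square gives
$$\mathcal L_n=\pi_n^{-1}\Lambda_n\,E\big[1_{\mathcal A}\exp\{|\theta|^2/2-K(\theta)\}\mid\varepsilon\big].$$
Here $\theta=Q\xi$, where $\xi=w\varepsilon+w^{1/2}\xi'$ and $\xi'$ is an independent standard normal vector.

The fourth moment of a linear form satisfies $E\theta_l^4\lesssim\nu^4Q_{ll}^2$. Hence $E\sum_l\theta_l^4\lesssim\nu^4d\kappa\lesssim\kappa$, and the same bound holds under $N(0,\nu^2Q)$. So $\mathcal A$ has probability tending to one under both laws. On $\mathcal A$,
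$$K(\theta)-|\theta|^2/2=K'''(0)[\theta,\theta,\theta]/6+o_P(1).$$

The covariance of $\xi$ is $(w+w^2)I$, and its cumulants of order $j\ge3$ are $w^jK^{(j)}(0)$. As in Lemma 3(a), the mean and variance of the cubic term are combinations of diagrams without legs. These have $Q$ on all edges and coefficients $O(\nu^6)$. Cutting an edge on a cycle writes each as $\operatorname{tr}(Q\Gamma)$ with $\Gamma$ nontrivial. By Lemma 2(b), the mean and variance are $\lesssim\nu^6d\delta\lesssim\delta$.

The expression inside the conditional expectation is thus nonnegative and tends to one in probability. It follows that $\mathcal L_n\ge\Lambda_n\{1-o_P(1)\}$.

If $d\to\infty$, then
$$\log\Lambda_n=cY_0-c^2/2+o_P(1),\qquad Y_0=(|Z|^2-d)/(2d)^{1/2}\to N(0,1).$$
If $d$ is constant, then $|Z|^2\to\chi_d^2$. In both cases $\Lambda_n$ converges in law to a variable with mean one. Fatou's lemma gives $\liminf E\min(\mathcal L_n,\Lambda_n)\ge1$. Since $E\mathcal L_n=1$, we conclude that
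$$\mathcal L_n=\Lambda_n+o_P(1),\tag{A.5}$$
and that $\mathcal L_n$ is uniformly integrable. The mixture is therefore contiguous to the null distribution. As $\Lambda_n$ increases with $|Z|^2$, the Neyman–Pearson lemma shows that rejecting when $F_d(|Z|^2)\ge1-\alpha$ asymptotically maximizes the average power. For $d\to\infty$, the maximum is $1-\Phi(z_\alpha-c)+o(1)$.

Now let $d\to\infty$ and $R=1$. By Step 1 of Appendix A.1, $(Y,Y_0)$ is asymptotically bivariate normal, with unit variances and correlation $\{1+|b|^2/(2d)\}^{-1/2}$. Step 2 shows that $|b-b_1|/d^{1/2}\lesssim\Delta_1+\kappa$, so $b$ may be replaced by $b_1$. The power formula follows from (A.3), (A.5) and Le Cam's third lemma. ∎

### A.4 Proof of Theorem 4

Put $x=n^{1/2}\kappa^{R+1}$, so that $x^2\le n^{-\zeta}d^{1/2}$. By (4.5), $|a|+|b|\lesssim x$. Hence
$$\frac{|a||b|+|a|+|e_n|}{d^{1/2}}\lesssim\frac{x^2+x}{d^{1/2}}+p^{1/2}\kappa^{R+1}\lesssim n^{-\zeta/2},$$
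and also $|b|^2=o(d^{1/2})$. Thus (A.1) holds, and Steps 3 and 4 of Appendix A.1 apply to $p_R^*$.

If $d\to\infty$, then $Y=Y_0+o_P(1)$, and (A.3) equals $1-F_d(|Z|^2)+o_P(1)$. If $d$ is constant, then $b\to0$, and (A.4) gives the same expression. The approximation persists under the mixture by contiguity. Optimality follows from the conclusion drawn from (A.5). ∎

### A.5 Proof of Proposition 1

Part (a) follows from (4.2) by induction on the number of vertices, since $\|Gw\|_\infty\le n^{o(1)}\|w\|_\infty$.

For (b), standard sub-Gaussian bounds [30] give, whp,
$$\max_i|x_i^T\varphi_0|\le C(\log n)^{1/2},\qquad\max_i|x_i|^2\le Cp\log n,\qquad\textstyle\sum_ix_ix_i^T\succeq nI/2 .$$
So (A1) and (A2) hold with $L=\exp\{C'(\log n)^{1/2}\}$, and $\|(\tilde X^T\tilde X)^{-1}\|\lesssim1/n$. For (A3$_R$) we use a leave-one-out argument in the spirit of [9]. By linearity, we may assume that no edge carries $Q$.

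Give observation $i$ the weight $\vartheta\in[0,1]$, by multiplying all its cumulants by $\vartheta$. With $\tilde x_i^T$ the $i$th row of $\tilde X$, this replaces $P$ by
$$G_\vartheta=\tilde X\{\tilde X^T\tilde X-(1-\vartheta)\tilde x_i\tilde x_i^T\}^{-1}\tilde X^T,$$
and similarly for $P_0$. These matrices satisfy the assumptions of Lemma 1, and $\partial_\vartheta G_\vartheta=-G_\vartheta e_ie_i^TG_\vartheta$. Let $\tau^{i,\vartheta}$ be the resulting value of a tadpole of rank $r$. We show, by induction on the number of vertices, that whp
$$\max_i\sup_\vartheta\|\tau^{i,\vartheta}\|_\infty\lesssim\kappa^r .$$

First, $\tau^{i,0}=\tilde X\gamma_i$, where $\gamma_i$ is independent of $x_i$. By (4.2) and the induction hypothesis, $|\gamma_i|\lesssim n^{-1/2}|\tau^{i,0}|\lesssim\kappa^r$. Sub-Gaussianity and a union bound give $|\tau^{i,0}_i|\lesssim\kappa^r$ for all $i$, whp.

Next, $\partial_\vartheta\tau^{i,\vartheta}$ is a sum of terms of two kinds. Either one vertex has its index fixed at $i$, or a vertex with index $i$ is inserted into an edge or into the leg. Insertion into the leg gives entries $\lesssim\kappa|\tau_i^{i,\vartheta}|$.

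In any other term, delete the fixed vertex, and regard the edges that met it as legs. A resulting component of rank $r'$ with $j$ such legs accounts for $r'+j-1$ cycles of $\tau$. By (4.1) and the induction hypothesis, its entries are $\lesssim\kappa^{r'+j-1}$. The component containing the original leg gains one further factor $\kappa$. Consequently
$$\|\partial_\vartheta\tau^{i,\vartheta}\|_\infty\lesssim\kappa^{r+1}+\kappa|\tau_i^{i,\vartheta}| .$$
Gronwall's inequality gives $|\tau_i^{i,\vartheta}|\lesssim\kappa^r$ for all $i$ and $\vartheta$. At $\vartheta=1$ this says that $\|\tau\|_\infty\lesssim\kappa^r$. Integrating back from $\vartheta=1$ bounds all coordinates for all $\vartheta$. ∎

### A.6 Proof of Lemma 1

The entry bound in (4.1) follows from the norm bound, since an entry is the value of $\Gamma$ on $m$ vectors $Pe_l$, each of length $\lesssim\kappa^{1/2}$. We prove the norm bound by induction on the number of vertices. It is clear for the trivial diagram.

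*Step 1: one vertex.* Let $T$ be a local tensor with entries at most $w$ in absolute value, and let $j_1,j_2\ge1$ add up to its order. Then
$$\|P^{\otimes j_2}\,T\,P^{\otimes j_1}\|\lesssim w\,\kappa^{(j_1+j_2-2)/2}.\tag{A.6}$$
Indeed, this matrix is a sum of $k^{j_1+j_2}$ terms of the form $\sum_iw_iu_iv_i^T$, with $|w_i|\le w$. Here $u_i$ is a tensor product of $j_2$ columns of $P$ belonging to observation $i$. The Gram matrix of the $u_i$ is a Hadamard product of $j_2$ principal submatrices of $P$. By Schur's inequality its norm is at most $(L\kappa)^{j_2-1}$. The same argument applies to the $v_i$.

*Step 2: pendant pieces.* A *piece at $v$* is a self-loop at $v$, or a component of $\Gamma-v$ that carries no leg of $\Gamma$. Two pieces are either nested or disjoint. A piece attached by one edge is a sub-tadpole.

A piece of rank $r'$ attached by $j\ge2$ edges is a smaller diagram with $j$ legs; a self-loop is the trivial diagram. It accounts for $r'+j-1$ cycles of $\Gamma$. By induction, its entries are bounded by $\kappa$ to the number of these cycles lying outside sub-tadpoles, times the maximum norms of its maximal sub-tadpoles.

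Contract every maximal piece into its vertex. The vertex tensors remain local, and their entries acquire exactly these factors. It now suffices to bound a graph without pieces, whose vertices may have degree two.

*Step 3: no pieces.* Add a source joined to the input legs, a sink joined to the output legs, and an edge from source to sink. The new graph is 2-connected, because after deleting any old vertex, every component of the old graph contains a leg.

We use the $st$-numbering theorem [18]. Given an edge of a 2-connected graph, the vertices can be ordered with its endpoints first and last, so that every other vertex has both an earlier and a later neighbour. Orient the edges along such an ordering from source to sink.

Then $\Gamma$ is a composition of the edge matrices and of the vertex operators in (A.6), each tensored with identity matrices. Multiplying the norms and using (2.3) proves (4.1).

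For (4.2), contract all pieces at the vertex carrying the leg, as in Step 2. This leaves a vector $w$, with one factor $\kappa$ for each of the $r$ cycles. ∎

### A.7 Proof of Lemma 2

(a) For $r\le R'$, use (A3$_{R'}$). For $r>R'$, argue by induction on the number of vertices. If all proper sub-tadpoles have rank at most $R'$, then (4.2) gives $|\tau|\lesssim n^{1/2}\kappa^r$.

Otherwise $\tau=\Gamma\tau'$, where $\tau'$ is a proper sub-tadpole of rank greater than $R'$ and $\Gamma$ has two legs. By (4.1) and induction, $\|\Gamma\|\lesssim1$, so $|\tau|\lesssim n^{1/2}\kappa^{R'+1}$. In both cases $\tau\in M$, and hence $\|\tau\|_\infty\lesssim\kappa^{1/2}|\tau|\lesssim\omega$.

(b) This follows from (4.1) and (a), since a nontrivial diagram has $m\ge3$ or $r\ge1$.

(c) If all sub-tadpoles have rank at most $R'$, then $\|\Gamma\|\lesssim\kappa^r$, and $\Gamma$ has matrix rank at most $p$. Otherwise, cut off a sub-tadpole $\tau$ of rank greater than $R'$. This leaves a diagram with three legs, whose norm from the new leg to the other two is $\lesssim\kappa^{1/2}$. So $\|\Gamma\|_F\lesssim\kappa^{1/2}|\tau|\lesssim p^{1/2}\kappa^{R'+1}$. ∎

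### A.8 Proof of Lemma 3

(a) By the formula for cumulants of products [20, Chapter 3], a joint cumulant is a sum over those partitions of the $\varepsilon$-legs that connect all the factors. Blocks of size one vanish. A block of size two joins two legs into an edge, whose matrix is $P$, $P_0$, $Q$ or zero. A block of size $j\ge3$ creates a vertex carrying $K^{(j)}(0)$. Every term is therefore a diagram.

(b) By (a) and Lemma 2, each coordinate of $U$ has mean $\lesssim\delta^3$ and $m$th cumulant $\lesssim\kappa^{m/2}$ for $m\ge2$. So its $L^q$ norm is $\lesssim\delta^{3/2}$ for every fixed $q$. Apply Markov's inequality with large $q$, and a union bound.

(c) The diagrams in $\operatorname{cov}(U,U')$ are nontrivial, so Lemma 2(b) gives the first claim. The variance equals
$$\operatorname{tr}\{Q\operatorname{cov}(U)Q\operatorname{cov}(U')\}+\operatorname{tr}\big[\{Q\operatorname{cov}(U,U')\}^2\big]+\langle\operatorname{vec}Q,\mathcal T\operatorname{vec}Q\rangle,$$
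where $\mathcal T$ is the fourth joint cumulant of $(U,U',U,U')$, viewed as a matrix. Each term is $\lesssim d\delta$ by Lemma 2(b). ∎

### A.9 Proof of Lemma 4

Let $f(\theta)=K'(\theta)-\theta$, and let $f_J$ be its Taylor polynomial of a large fixed degree $J$. Starting from $\theta^{(0)}=0$, define
$$\theta^{(j+1)}=P_0\varepsilon-P_0f_J(\theta^{(j)}),\qquad j\le J.$$
Each iterate is a diagram polynomial, so whp all have maximum norm at most $\delta$. Then
$$|\theta^{(j+1)}-\theta^{(j)}|\lesssim\delta\,|\theta^{(j)}-\theta^{(j-1)}|,$$
and $\theta^{(J)}$ solves the likelihood equation up to a residual $\lesssim n^{1/2}\delta^J$.

On the Euclidean ball of radius $\delta$ around $\theta^{(J)}$ we have $K''\succeq I/2$. By concavity, $\hat\theta_0$ exists, and its distance from $\theta^{(J)}$ is at most four times the residual.

In $V$, and in any fixed diagram at $\theta$, replace the derivatives of $K$ by their Taylor polynomials of degree $J$. Also truncate after $J$ terms the series
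$$H=\textstyle\sum_{l\ge0}P\{-(K''-I)P\}^l,\qquad H_0=\sum_{l\ge0}P_0\{-(K''-I)P_0\}^l .$$
All vertices created in this way have degree at least three. Substituting $\theta^{(J)}$ for $\hat\theta_0$ thus turns $V$ into a diagram polynomial $V_J$. The error is $\lesssim n^{C_0}\delta^J$, where $C_0$ does not depend on $J$, because the original expression has a fixed number of factors and sums.

Repeat the argument with the iteration
$$\theta^{(j+1)}=P\varepsilon-(1-t)V_J-Pf_J(\theta^{(j)}).$$
The iterates are polynomials in $t$ whose coefficients are diagram polynomials. By Lemma 3(b), their maximum norms are at most $\delta$ simultaneously for all $t\le\log n$, whp. So $\hat\theta(t)$ exists on this range.

For $J$ large, $\hat\theta(t)$, $\tilde\theta(t)$ and any fixed tadpole at $\hat\theta(t)$ are then uniformly within $n^{-2}$ of such polynomials. In particular, their maximum norms are at most $2\delta$. Each iteration fixes one more degree of the Taylor series, and the claims about the form of the polynomials follow from the construction.

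Finally, $D'(t)=\langle V,HV\rangle+\langle V,\Gamma V\rangle$, where $\Gamma$ is a combination of nontrivial two-legged diagrams at $\hat\theta(t)$. We have $\|H-P\|\lesssim\delta$. Lemma 1 and the bound on tadpoles at $\hat\theta(t)$ give $\|\Gamma\|\lesssim\delta$. This proves (4.4). ∎

### A.10 Proof of Lemma 5

*Step 1: reduction to smooth distributions.* Fix $n$, $P$ and $P_0$. Each assertion is a polynomial identity in finitely many cumulants, of order at least three, of the $\varepsilon_i$. It suffices to prove it on a nonempty open set of such cumulants.

We may therefore assume that each $\varepsilon_i$ has a bounded density with compact support, mean zero and identity covariance. Such laws do provide an open set: perturb the uniform density on a suitable cube by small polynomials orthogonal to all those of degree at most two.

*Step 2: replication.* Take $N\to\infty$ independent copies of this fixed experiment. Let $\bar\varepsilon$ be their average and $T=P\bar\varepsilon$. Let $\tilde\theta_R^N$ and $V_R^N$ be the functions $\tilde\theta$ and $V$ evaluated at $\bar\varepsilon$, with each rank-$r$ term of $\nabla A_R$ and $\nabla A_R^0$ multiplied by $N^{-r}$.

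These are smooth functions of $T$ near zero. We multiply them by a smooth cutoff $\chi(T)$ equal to one near zero. This region contains $T$ except with exponentially small probability, so expectations can be expanded in powers of $1/N$ by Taylor's theorem.

The $j$th cumulant of $\bar\varepsilon$ is $N^{1-j}$ times that of $\varepsilon$. Joining $j$ legs into a block either creates $j-1$ cycles or, once in a covariance, creates $j-2$ cycles and connects the two factors. Hence the rank-$r$ part of a mean is the coefficient of $N^{-r}$, and that of a covariance is the coefficient of $N^{-r-1}$. Terms of high degree in $\varepsilon$ produce only diagrams of high rank, so the truncation in Lemma 4 is immaterial.

We use the classical fixed-dimensional saddlepoint expansion [2, 14, 20]. For means of independent, identically distributed vectors with a bounded, compactly supported density, it holds to all orders, locally uniformly in the argument and in exponential tilts. Here it states that, for every $J$, the density of $T$ near zero is $f_J(T)\{1+O(N^{-J})\}$, where
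$$\log f_J(T)=c_N-N\{\langle\hat\theta,T\rangle-K(\hat\theta)\}-A_1(\hat\theta)+\sum_{r=2}^JN^{1-r}E_r(\hat\theta)$$
and $PK'(\hat\theta)=T$.

*Step 3: proof of (a) and (b).* Differentiation gives $-N^{-1}\nabla\log f_J=\tilde\theta_J^N$. For a vector field $U$ on $M$ with bounded derivatives near zero, integration by parts against $\chi f_J$ therefore yields
$$E\{\chi\langle\tilde\theta_J^N,U\rangle\}=N^{-1}E(\chi\operatorname{div}U)+O(N^{-J}).\tag{A.7}$$
Take $J$ large, and note that
$$\tilde\theta_R^N-\tilde\theta_J^N=\sum_{r=R+1}^JN^{-r}(H\nabla E_r)(\hat\theta).\tag{A.8}$$

With constant $U$, (A.7) shows that $\tilde\theta_J^N$ has mean $O(N^{-J})$. So $\tilde\theta_R^N$ has mean $N^{-R-1}P\nabla E_{R+1}(0)+O(N^{-R-2})$, which proves (a).

Next take $U=V_R^N$. It is the sum of $QT$ and a function of $P_0T$ with values in the range of $Q$, so its divergence is $d$. Thus $\operatorname{tr}\operatorname{cov}(\tilde\theta_J^N,V_R^N)=d/N+O(N^{-J})$. Covariances of smooth functions of $T$ are $O(N^{-1})$. By (A.8),
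$$\operatorname{tr}\operatorname{cov}(\tilde\theta_R^N,V_R^N)=d/N+O(N^{-R-2}),$$
which proves (b).

*Step 4: proof of (c).* If $d=p$, then $V=Z$ and there is nothing to prove. Otherwise, for $\mu$ in the range of $Q$, let $f^0(x;\mu)$ be the density of $P_0\bar\varepsilon$ when $\theta=\mu$. Since $K'(0)=0$,
$$E(Q\bar\varepsilon\mid P_0\bar\varepsilon=x)=N^{-1}\nabla_\mu\log f^0(x;\mu)\big|_{\mu=0}.$$
Let $\theta_\mu\in\mu+M_0$ solve $P_0K'(\theta_\mu)=x$. The saddlepoint expansion gives, uniformly near zero,
$$\log f^0(x;\mu)=c_N'-N\{\langle\theta_\mu-\mu,x\rangle-K(\theta_\mu)+K(\mu)\}-A_1^0(\theta_\mu)+\sum_{r=2}^JN^{1-r}E_r^0(\theta_\mu)+O(N^{-J}).$$

The second $\mu$-derivatives of the left side are $O(N^2)$, because $\bar\varepsilon$ is bounded. Those of the explicit terms on the right are $O(N)$. Difference quotients with step $N^{-J/2}$ therefore show that the expansion may be differentiated, with error $O(N^{2-J/2})$.

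At $\mu=0$, the gradient of the explicit terms is $N(Q\bar\varepsilon-V_J^N)$. Hence $E(V_J^N\mid P_0\bar\varepsilon)=O(N^{1-J/2})$ near zero. Since $V_R^N-V_J^N=O(N^{-R-1})$, taking $J$ large shows that $V_R^N$ has mean $O(N^{-R-1})$. ∎
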